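# Two-sided Hessian estimates for the toric Kähler–Einstein equation on an arbitrary convex body

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berman and Berndtsson solved $g(\nabla\phi)\det D^2\phi=e^{-\phi}$ with gradient image a convex body $P$, and showed that $u=\phi^*$ is Hölder continuous on $P$ with every exponent below $1$. We prove explicit upper and lower bounds for $D^2u$, in every direction and up to the boundary, with no assumption on $\partial P$. For constant $g$ the constants depend only on the dimension. It follows that $\|D^2u\|$ is comparable to the inverse distance to $\partial P$ and that $u$ lies in the Zygmund class, which is optimal at every boundary point. On every polytope, simple or not, the two bounds match. Hence the Kähler–Ricci soliton of every toric log Fano variety is uniformly equivalent to the Guillemin metric in action–angle coordinates.

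## 1. Introduction

Let $P\subset\mathbb R^n$ be a convex body whose interior $\Omega$ contains $0$, and let $g=e^{-V}$ be smooth and positive on $\Omega$. We study smooth convex solutions of
$$
g(\nabla\phi)\det D^2\phi=e^{-\phi},\qquad \nabla\phi:\mathbb R^n\to\Omega\ \text{ a diffeomorphism},\tag{1}
$$
and their Legendre transforms $u=\phi^*$. Constant $g$ corresponds to toric Kähler–Einstein metrics, and $g=e^{a\cdot p}$ to Kähler–Ricci solitons.

### Previous results

For $g$ smooth and positive up to the boundary, Berman and Berndtsson [BB, Theorem 1.1] proved that (1) is solvable if and only if $g\,dp$ has barycenter $0$. The solution is unique up to translation, and $u\in C^\alpha(P)$ for all $\alpha<1$. The closest other results are the following.

* Cordero-Erausquin and Klartag [CK] extended existence and uniqueness, for weak solutions, to general measures.
* For log-concave $g$, Klartag [Kl] proved $\Delta\phi\le 2\max_P|p|^2$. This bounds $D^2u$ below by a constant.
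* If $P$ is a *simple* polytope and $g=e^{a\cdot p}$, then $u$ differs from Guillemin's potential $\sum\ell_i\log\ell_i$ by a function smooth on $P$. This is due to Wang–Zhu [WZ], Donaldson [D], Shi–Zhu [SZ] and Legendre [L]. Huang and Shen [HuS] solve the related Guillemin boundary problem $\det D^2u=h/\prod\ell_i$, and show that it is solvable only on simple polytopes.
* Non-simple polytopes correspond to varieties with non-orbifold singularities. The asymptotics of Kähler–Einstein metrics are known at certain isolated singularities [HeS, CS, Z], and toric model cones are constructed in [dBL]. At certain non-isolated singularities, Chiu and Székelyhidi [CS] obtain asymptotics at the level of potentials.

To my knowledge, no two-sided estimate of the correct order for $D^2u$ was known on general convex bodies, or on general non-simple polytopes.

### New results

Let $\mathcal A$ be the set of affine functions $\ell\ge0$ on $P$ with $\ell(0)=1$. These are the functions $1-y\cdot p$ with $y$ in the polar body $P^\circ$. Write $\ell'$ for the linear part of $\ell$. For $p\in\Omega$, $v\in\mathbb R^n$ and $t\ge0$ put
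$$
d(p)=\min_{\ell\in\mathcal A}\ell(p),\qquad
m_p(v)=\max_{\ell\in\mathcal A}\frac{|\ell'(v)|}{\sqrt{\ell(p)}},\qquad
\|v\|_{p,t}=\max_{\ell\in\mathcal A}\frac{|\ell'(v)|}{\ell(p)+t}.
$$
Then $d(sb)=1-s$ for $b\in\partial P$, so $d$ is comparable to the distance to $\partial P$. The unit ball of $\|\cdot\|_{p,t}$ is $\{v:p\pm v\in(1+t)P\}$. Set $\|v\|=\|v\|_{0,0}$.

We assume that for some $\Lambda\ge0$ and all $p\in\Omega$, $z\in P$, $v\in P-P$,
$$
(z-p)\cdot\nabla V(p)\le\Lambda,\qquad -\Lambda\le D^2V(p)(v,v)\le\Lambda\, d(p)^{-2}.\tag{H}
$$
Every weight allowed in [BB] satisfies (H), and $\Lambda=0$ for constant $g$. Condition (H) also allows weights that vanish on $\partial P$, such as products of positive powers of elements of $\mathcal A$.

Throughout, $c$ and $C$ denote positive constants depending **only on $n$ and $\Lambda$**.

**Theorem 1.** *Suppose that (H) holds and that $g\,dp$ has barycenter $0$. Then (1) has a smooth solution, unique up to translation. For all $p\in\Omega$ and $v\in\mathbb R^n$,*
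$$
c\,m_p(v)\ \le\ \sqrt{D^2u(p)(v,v)}\ \le\ C\int_0^1\|v\|_{p,t}\,\frac{dt}{\sqrt t}.\tag{2}
$$
*If $g$ is log-concave, the lower bound holds with $c=1$.*

With $a(t)=\sqrt t\,\|v\|_{p,t}$, the two sides of (2) are multiples of $\sup_{t>0}a(t)$ and $\int_0^1a(t)\,dt/t$. From now on we translate $\phi$ so that $\int xe^{-\phi}dx=0$.

**Corollary 2 (all convex bodies).** *Under the same assumptions:*

(a) $c\,m_p(v)^2\le D^2u(p)(v,v)\le C\log^2(e/d(p))\,m_p(v)^2$.

(b) $c/d(p)\le\max_{\|v\|\le1}D^2u(p)(v,v)\le C/d(p)$.

(c) *The function $u$ is in the Zygmund class: if $p\pm v\in P$, then*
$$0\le u(p+v)+u(p-v)-2u(p)\le C\|v\|.$$
*Also $|u(p)-u(q)|\le C\delta\log(1/\delta)$ whenever $p,q\in P$ and $\|p-q\|\le\delta\le\frac12$.*

(d) *Both bounds in (c) are optimal at every $b\in\partial P$. For $0<\delta\le\frac12$,*
$$u(b)-2u((1-\delta)b)+u((1-2\delta)b)\ge c\delta,\qquad u(b)-u((1-\delta)b)\ge c\delta\log\tfrac1\delta-C\delta .$$

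**Corollary 3 (all polytopes).** *Suppose in addition that $P$ is a polytope, with facets defined by $\ell_1,\dots,\ell_k\in\mathcal A$. Then on $\Omega$*
$$
\frac ck\sum_{i=1}^k\frac{\ell_i'\otimes\ell_i'}{\ell_i}\ \le\ D^2u\ \le\ Ck\sum_{i=1}^k\frac{\ell_i'\otimes\ell_i'}{\ell_i}.
$$
*In particular, on every toric log Fano variety, the toric Kähler–Ricci soliton (or Kähler–Einstein metric) is uniformly equivalent to the Guillemin metric, in action–angle coordinates on the whole open orbit.*

Berman and Berndtsson [BB, §1.4] ask for local models for these metrics when the variety is singular. Corollary 3 gives a model up to bi-Lipschitz equivalence, including at non-isolated, non-orbifold singularities. It does not identify the tangent cones.

For the weights of [BB], the modulus $\delta\log(1/\delta)$ alone also follows by optimizing the exponent in their Sobolev argument. The main new content is the second-order estimate (2). A logarithmic factor in Corollary 2(a) is necessary (see §6), but I do not know whether its exponent $2$ is optimal.

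**Method.** The lower bound comes from the maximum principle. For the upper bound we decompose $\partial_vu$ dyadically in time along the diffusion associated with (1), which was studied in [Ko, Kl]. The key observation is that each dyadic piece is the slope of an affine function that is nonnegative on $P$. It is therefore controlled by $\|v\|_{p,t}$.

## 2. Preliminaries

### Quoted results

The *moment measure* of a convex function $\phi$ is $(\nabla\phi)_\#(e^{-\phi}dx)$. We call $\phi$ *centered* if $\int e^{-\phi}=1$ and $\int xe^{-\phi}=0$. Besides standard interior elliptic and parabolic estimates, we use the following.

**(F1)** [CK, Theorem 2]. Let $\nu$ be a probability measure with barycenter $0$, not supported in a hyperplane. Then $\nu$ is the moment measure of a convex, lower semicontinuous $\phi:\mathbb R^n\to\mathbb R\cup\{+\infty\}$ that is continuous $\mathcal H^{n-1}$-almost everywhere. Such a $\phi$ is unique up to translation.

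If $\nu$ has support $P$, then $\phi$ is Lipschitz on the interior of its domain, and the continuity condition forces $\phi$ to be finite everywhere. The function $\phi^*$ is finite on $\Omega$, because its domain is convex and dense in $P$.

**(F2)** [Kl, Proposition 2.1 and Lemma 2.3]. For centered finite convex functions whose moment measures are supported in a fixed compact set, weak convergence of the moment measures implies pointwise convergence of the functions. If $\phi$ is centered, convex and $A$-Lipschitz, and $\int|\theta\cdot\nabla\phi|e^{-\phi}\ge\kappa>0$ for all unit $\theta$, then
$$\alpha|x|-\beta\le\phi(x)\le A|x|+\beta,$$
with $\alpha,\beta>0$ depending only on $n,A,\kappa$.

**(F3)** (Caffarelli; see [F, Chapter 4].) Suppose that the Monge–Ampère measure of a convex function on $\Omega$ has a density locally bounded away from $0$ and $\infty$. Then the contact set with any supporting affine function is a point or has no extreme point in $\Omega$. If the function is strictly convex, it is locally $C^{1,\alpha}$. It is then locally $C^{2,\alpha}$ if the density is locally $C^\alpha$.

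**(F4)** (Bakry–Émery theory; see [BGL, Theorem 4.7.2].) On a complete weighted Riemannian manifold with $\Gamma_2\ge-K\Gamma$, the heat semigroup satisfies $\Gamma(S_th)\le C_Kt^{-1}S_t(h^2)$ for $h\in C_c^\infty$ and $0<t\le1$.

We also need an elementary fact. In a compact spanning set of linear forms, choose $\xi_1,\dots,\xi_n$ with maximal $|\det|$. By Cramer's rule, every $\xi$ in the set is a combination of the $\xi_i$ with coefficients in $[-1,1]$. Hence
$$\xi(v)^2\le n\sum_i\xi_i(v)^2.\tag{3}$$

### Normalization

By (H), $V$ is semiconvex and hence bounded below. All statements are invariant under linear maps and under scaling $g$. So we assume that $\nu=g\,dp$ is a probability measure and, by John's theorem, that $B_1\subset P-P\subset B_{\sqrt n}$. Then $D^2V\ge-\Lambda I$. Put
$$N=n+\Lambda,\qquad R=N+1.$$

Let $k\ge0$ be smooth on $P$, and let $z\in\Omega$. The flux of $(p-z)kg$ through $\partial(rP)$ is nonnegative for $r<1$ close to $1$. Using (H) and letting $r\uparrow1$ gives
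$$\int\big(Nk+(p-z)\cdot\nabla k\big)\,d\nu\ge0 .$$
By continuity this holds for all $z\in P$. Taking $k=\ell\in\mathcal A$ gives
$$0\le\ell\le R\ \text{ on }P,\qquad\text{and hence}\qquad |\ell'|\le R,\quad B_{1/R}\subset P\subset B_{\sqrt n}.\tag{4}$$
In particular $\|v\|$ is comparable to $|v|$.

Next take $k=(\theta\cdot p+\frac1{NR})^2$ and $z=\theta/R$, where $|\theta|=1$. This gives $(N+2)\int(\theta\cdot p)^2d\nu\ge 1/(NR^2)$, so $\int|\theta\cdot p|\,d\nu\ge c$.

Let $\phi$ be the centered function with moment measure $\nu$, given by (F1). By (F2),
$$c|x|-C\le\phi(x)\le C|x|+C.\tag{5}$$
Every solution of (1) has moment measure $\nu$, so the uniqueness in Theorem 1 follows from (F1).

### Differential identities

Let $W\in C^\infty(\Omega)$. Let $u$ be any smooth function on $\Omega$ with $D^2u>0$ and
$$\log\det D^2u=f-W,\qquad\text{where } f=p\cdot\nabla u-u.\tag{6}$$
For $W=V$ this is the Legendre dual of (1), and $f=\phi\circ\nabla u$. Put $\tau=(D^2u)^{-1}$ and
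$$Lh=\tau^{ij}h_{ij}-p\cdot\nabla h,\qquad\Gamma(h,k)=\tau^{ij}h_ik_j,\qquad \Gamma_2(h)=\tfrac12L\Gamma(h)-\Gamma(h,Lh),$$
where $\Gamma(h)=\Gamma(h,h)$.

Differentiating (6) gives $\tau^{ij}u_{ija}=p_iu_{ia}-W_a$. It follows that $Lh=e^W\operatorname{div}(e^{-W}\tau\nabla h)$, so $L$ is the weighted Laplacian of $(\Omega,D^2u,e^{-W}dp)$. For $\ell\in\mathcal A$ we also get
$$L\ell=1-\ell,\quad Lu=n-u-f,\quad Lu_a=-W_a,\quad Lf=n-p\cdot\nabla W,\quad\tau\nabla f=p.\tag{7}$$

The next computations are essentially those of [Ko, Kl].

**Lemma 4.** *Let $\theta\neq0$ be a constant covector, let $w=\tau(\theta,\theta)$, and let $h$ be smooth. Then*
$$L\log w\ge-1+\frac{D^2W(\tau\theta,\tau\theta)}{w},\tag{8}$$
$$\Gamma_2(h)\ge\frac1{4n}\Gamma(h,f-W)^2+\frac12D^2W(\tau\nabla h,\tau\nabla h).\tag{9}$$

*Proof.* Choose linear coordinates in which $D^2u=I$ at the given point. At that point $\partial_i\tau^{ab}=-u_{abi}$, and
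$$L(h_a)=(Lh)_a+u_{ija}h_{ij}+h_a.$$
Applying this to $h=u_b$ gives $Lu_{ab}=u_{ija}u_{ijb}+\delta_{ab}-W_{ab}$. Therefore
$$L\tau^{ab}=-Lu_{ab}+2u_{ija}u_{ijb}=u_{ija}u_{ijb}-\delta_{ab}+W_{ab}.$$

With $T_{ij}=u_{ija}\theta_a$ we obtain $Lw=|T|^2-w+D^2W(\theta,\theta)$ and $\Gamma(w)=|T\theta|^2\le|T|^2w$. This proves (8).

With $T_{ij}=u_{ija}h_a$ the same formulas give
$$\Gamma_2(h)=|D^2h-\tfrac12T|^2+\tfrac14|T|^2+\tfrac12|\nabla h|^2+\tfrac12D^2W(\nabla h,\nabla h).$$
Since $\operatorname{tr}T=\Gamma(h,f-W)$ by (6), inequality (9) follows. ∎

## 3. The lower bound and a semigroup estimate

The metric $D^2u$ is not complete in general, so (F4) does not apply to it directly. We approximate $g$ by weights for which the metric is complete.

Define the smooth convex function
$$\Theta(p)=\int_{P^\circ}(1-y\cdot p)^{-n-1}dy,\qquad p\in\Omega.$$
For every $\ell\in\mathcal A$,
$$\Theta\ge\frac c\ell,\qquad D^2\Theta(v,v)\ge c\Big(\frac{\ell'(v)^2}{\ell^3}+\frac{|v|^2}{\ell}\Big).\tag{10}$$
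To see this, write $\ell(p)=1-y_0\cdot p$ and put $s=\ell(p)/(2R)\le\frac12$. The ball $B'=(1-s)y_0+sB_{1/\sqrt n}$ lies in $P^\circ$, and $1-y\cdot p\le2\ell(p)$ on it. Moreover $|B'|\ge cs^n$ and
$$\int_{B'}(y\cdot v)^2dy\ge cs^n\big((y_0\cdot v)^2+s^2|v|^2\big).$$
Restricting the integrals for $\Theta$ and $D^2\Theta$ to $B'$ gives (10).

For $\varepsilon>0$, let $a_\varepsilon$ minimize the strictly convex coercive function $a\mapsto\int e^{-\varepsilon\Theta-a\cdot p}d\nu$. As $\varepsilon\to0$ these functions converge pointwise to one whose unique minimizer is $0$, so $a_\varepsilon\to0$. Put
$$V_\varepsilon=V+\varepsilon\Theta+a_\varepsilon\cdot p+b_\varepsilon,$$
where $b_\varepsilon\to0$ is chosen to make $\nu_\varepsilon=e^{-V_\varepsilon}dp$ a probability measure. Its barycenter is $0$. Let $\phi_\varepsilon$ be the centered function with moment measure $\nu_\varepsilon$, and let $u_\varepsilon=\phi_\varepsilon^*$.

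**Lemma 5.** *The function $\phi_\varepsilon$ is a smooth solution of (1) with weight $e^{-V_\varepsilon}$, and the metric $D^2u_\varepsilon$ is complete. There is $K=K(n,\Lambda)\geq 0$, with $K=0$ if $V$ is convex, such that for all $\ell\in\mathcal A$*
$$\tau_\varepsilon\le CI,\qquad \tau_\varepsilon(\ell',\ell')\le(1+KR)\,\ell,\qquad\Gamma_2\ge-K\Gamma.$$

*Proof.* We drop the subscript from $\phi,u,\tau$ and write $W=V_\varepsilon$. Constants written $C_\varepsilon$ may depend on all the data.

*Step 1: smoothness.* All subgradients of $\phi$ lie in $P$. Suppose that $b\in\partial\phi(x_0)\cap\partial P$, and choose $\ell=1-y\cdot p\in\mathcal A$ with $\ell(b)=0$.

For almost every $x\in B_r(x_0+y)$, the monotonicity inequality $(\nabla\phi(x)-b)\cdot(x-x_0)\ge0$ gives $\ell(\nabla\phi(x))\le\sqrt n\,r$. By (10),
$$\int_{B_r(x_0+y)}e^{-\phi}\le\nu_\varepsilon\{\ell\le\sqrt n\,r\}\le C_\varepsilon e^{-c\varepsilon/r}.$$
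This is false for small $r$. So every $\partial\phi(x)$ is a compact subset of $\Omega$.

These sets are the contact sets of $u$ with its supporting affine functions. For Borel $E\subset\Omega$, the sets $\partial u(E)$ and $(\nabla\phi)^{-1}(E)$ agree up to a null set. Hence $|\partial u(E)|=\int_Ee^{\phi(\nabla u)}d\nu_\varepsilon$, and the density of this measure is locally bounded away from $0$ and $\infty$.

By (F3) the contact sets are points, so $u$ is strictly convex. By (F3) and Schauder estimates, $u$ is a smooth solution of (6). The map $\nabla u:\Omega\to\mathbb R^n$ is onto, and so it is a diffeomorphism.

We have $p\cdot\nabla V\ge-\Lambda$ and $p\cdot\nabla\Theta\ge-\Theta(0)$, so
$$p\cdot\nabla W\ge-C_\varepsilon.\tag{11}$$
Thus $Lf\le C_\varepsilon$, while $f=\phi\circ\nabla u\to+\infty$ at $\partial P$. Maximizing $H-\eta f$ and letting $\eta\downarrow0$ gives a maximum principle of Omori–Yau type:

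> **(MP)** If $H\in C^2(\Omega)$ is bounded above, there are points $p_j$ with $H(p_j)\to\sup H$ and $\limsup LH(p_j)\le0$.

*Step 2: $\tau\le C_\varepsilon I$.* We adapt the second-difference argument of Caffarelli [C] and Klartag [Kl]. For $p,q\in\Omega$, apply (10) with an $\ell$ such that $\ell(p)=d(p)$. Taylor's formula gives
$$W(q)-W(p)-\nabla W(p)\cdot(q-p)\ge|q-p|^2\int_0^1(1-s)\Big(\frac{c\varepsilon}{d(p)+Rs}-\Lambda\Big)ds.\tag{12}$$
The integral is at least $1$ for $p$ outside some compact set $\mathcal K\subset\Omega$.

Fix $h\in\mathbb R^n$ with $0<|h|\le1$. The function $\delta(x)=\phi(x+h)+\phi(x-h)-2\phi(x)$ is nonnegative and bounded. For $\eta>0$, let $x$ maximize $\delta-\eta\phi$, and put $p=\nabla\phi(x)$ and $p_\pm=\nabla\phi(x\pm h)$. Then
$$p_++p_--2p=\eta p,\qquad D^2\phi(x+h)+D^2\phi(x-h)\le(2+\eta)D^2\phi(x).$$
Concavity of $\log\det$ and the equation $\log\det D^2\phi=W(\nabla\phi)-\phi$ yield
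$$W(p_+)+W(p_-)-2W(p)\le\delta(x)+n\eta .$$

If $p\in\mathcal K$, then $x$ lies in the compact set $\nabla u(\mathcal K)$, so $\delta(x)\le C_\varepsilon|h|^2$. If $p\notin\mathcal K$, then (11), (12) and the convexity bound $\delta(x)\le(p_+-p_-)\cdot h$ give
$$\frac{\delta(x)^2}{2|h|^2}\le|p_+-p|^2+|p_--p|^2\le\delta(x)+C_\varepsilon\eta.$$
For any $x'$ we have $\delta(x')\le\delta(x)+\eta(\phi(x')-\min\phi)$. Letting $\eta\downarrow0$ gives $\sup\delta\le C_\varepsilon|h|^2$. Hence $\tau=D^2\phi\circ\nabla u\le C_\varepsilon I$.

*Step 3: $\tau\le CI$.* Let $|\theta|=1$, $w=\tau(\theta,\theta)$ and $H=\log w+\frac12(\Lambda+1)|p|^2$. By Step 2, $H$ is bounded above. We have $D^2W\ge-\Lambda I$ and $|\tau\theta|^2\le w\operatorname{tr}\tau$, so (8) gives
$$LH\ge-1-\Lambda\operatorname{tr}\tau+(\Lambda+1)(\operatorname{tr}\tau-n)\ge w-C.$$
By (MP), $\sup H\le C$, so $\tau\le CI$. Consequently
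$$D^2W(\tau\theta,\tau\theta)\ge D^2V(\tau\theta,\tau\theta)\ge-K\tau(\theta,\theta)$$
for all $\theta$, with $K$ as in the statement. By (9), $\Gamma_2\ge-K\Gamma$.

*Step 4: decay at the boundary.* Let $\ell\in\mathcal A$ be nonconstant and strictly positive on $P$. Such functions are dense in $\mathcal A$. Put $w=\Gamma(\ell)=\tau(\ell',\ell')$. Since $L\log\ell=(1-\ell)/\ell-w/\ell^2$, inequality (8) gives
$$L\log\frac w\ell\ge\frac1\ell\Big(\frac w\ell-1\Big)-K\ge\frac1\ell\Big(\frac w\ell-1-KR\Big).$$
The function $w/\ell$ is bounded and $1/\ell\ge1/R$. So (MP) gives $w\le(1+KR)\ell$.

*Step 5: completeness.* For the same $\ell$, (10) gives $D^2W(\tau\ell',\tau\ell')\ge-Kw+c\varepsilon w^2/\ell^3$. Hence
$$L\log\frac w{\ell^2}\ge\frac1\ell\Big(c\varepsilon\frac w{\ell^2}-2-KR\Big).$$
By (MP), $\Gamma(\log\ell)\le C/\varepsilon$, and by density this holds for all $\ell\in\mathcal A$. So the proper function $-\log d=\max_\ell(-\log\ell)$ is Lipschitz for the metric $D^2u$. This metric is therefore complete. ∎

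### Existence and the lower bound in Theorem 1

By (F2), $\phi_\varepsilon\to\phi$ pointwise, and hence locally uniformly. For $p\in\Omega$ the convex function $\phi(x)-p\cdot x$ is coercive. It follows that $u_\varepsilon\to u=\phi^*$ pointwise, and hence locally uniformly, on $\Omega$.

The right side of (6) for $u_\varepsilon$ is thus locally bounded, uniformly in $\varepsilon$. Since $D^2u_\varepsilon\ge cI$, the Hessians are locally uniformly bounded as well. The Evans–Krylov and Schauder estimates give $u_\varepsilon\to u$ in $C^\infty_{\rm loc}(\Omega)$. So $u$ solves (6) with $W=V$, and
$$\Gamma(\ell)\le(1+KR)\,\ell\qquad(\ell\in\mathcal A).\tag{13}$$
By Cauchy–Schwarz, $\ell'(v)^2\le\Gamma(\ell)\,D^2u(v,v)$. This proves the lower bound in (2), with $c=1$ if $V$ is convex.

For $b\in\partial P$, choose $\ell\in\mathcal A$ with $\ell(b)=0$. The lower bound gives
$$D^2u(sb)(b,b)\ge\frac c{1-s}\qquad(0\le s<1).\tag{14}$$
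Since $\frac d{ds}f(sb)=sD^2u(sb)(b,b)$, the function $f=\phi\circ\nabla u$ tends to $+\infty$ uniformly at $\partial P$. Thus $\nabla u:\Omega\to\mathbb R^n$ is a proper injective local diffeomorphism, hence a diffeomorphism. So $\phi$ is a smooth solution of (1).

### The diffusion

From now on $L,\Gamma,f$ refer to $u$. Let $X_t$ be the diffusion on $\Omega$ with generator $L$. It does not explode, because $f\to+\infty$ at $\partial P$ and $Lf\le N$. Put $S_th(p)=\mathbb E_ph(X_t)$.

**Lemma 6.** *For bounded Borel $h$ and $0<t\le1$, the function $S_th$ is smooth and*
$$\Gamma(S_th)\le\frac Ct\,S_t(h^2).$$

*Proof.* First let $h\in C_c^\infty(\Omega)$. By Lemma 5 and (F4), the inequality holds for the approximating semigroups $S^\varepsilon_t$, with a uniform constant.

The functions $S^\varepsilon_th$ are uniformly bounded and solve $\partial_tk=L_\varepsilon k$ with initial value $h$. By local parabolic estimates, they subconverge smoothly on compact subsets of $[0,\infty)\times\Omega$ to a bounded solution of $\partial_tk=Lk$. Itô's formula and non-explosion identify this solution with $S_th$. The same applies to $h^2$, so the inequality passes to the limit.

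By interior parabolic estimates, the conclusion is preserved under bounded pointwise limits of $h$. It therefore holds for all bounded Borel $h$. ∎

## 4. The radial estimate

**Lemma 7.** *The function $\rho=\Gamma(f)=p\cdot\nabla f$ satisfies $0\le\rho\le C/d$. Moreover,*
$$|\nabla u|\le C(f+C),\qquad f\le C\log(e/d),\qquad|u|\le C.\tag{15}$$

*Proof.* Applying (H) with $z=0$ and with $z=(1+d(p))p$ gives $|p\cdot\nabla V|\le\Lambda/d$. By (7),
$$\Gamma(f,f-V)=\rho-p\cdot\nabla V,\qquad\Gamma(f,Lf)=-p\cdot\nabla V-D^2V(p,p).$$
So (9) and (H) give
$$L\rho\ge\frac{\rho^2}{4n}-\frac C{d^2}.\tag{16}$$

We now use a cutoff argument of Calabi–Cheng–Yau type. Fix $p_0\in\Omega$ and put $d_0=d(p_0)$. Apply (3) to the forms $\ell'/\ell(p_0)$, $\ell\in\mathcal A$, to obtain $\ell_1,\dots,\ell_n$. Set
$$y_i=\frac{\ell_i}{\ell_i(p_0)}-1,\qquad\chi=1-4n\sum_iy_i^2.$$
On the ellipsoid $\{\chi\ge0\}$ we have $|\ell/\ell(p_0)-1|\le\frac12$ for every $\ell\in\mathcal A$. So this ellipsoid is a compact subset of $\Omega$ on which $d\ge d_0/2$. On it, (4), (7) and (13) give $|Ly_i|+\Gamma(y_i)\le C/d_0$. Hence $|L\chi|+\Gamma(\chi)\le C/d_0$.

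At a positive maximum of $\chi^2\rho$ on the ellipsoid we have $\chi\nabla\rho=-2\rho\nabla\chi$. At that point,
$$0\ge L(\chi^2\rho)=\chi^2L\rho+2\rho\chi L\chi-6\rho\,\Gamma(\chi)\ge\frac{\chi^2\rho^2}{4n}-\frac C{d_0^2}-\frac{C\rho}{d_0}.$$
Multiplying by $\chi^2\le1$ shows that $\chi^2\rho\le C/d_0$. Hence $\rho(p_0)\le C/d_0$.

The first bound in (15) follows from (5), since $f=\phi\circ\nabla u$. Also by (5), $|u|\le C$ on some ball $B_{2c}$. By convexity, $|\nabla u|+|f|\le C$ on $B_c$. Integrating
$$\frac d{ds}f(sb)=\frac{\rho(sb)}s\le\frac C{s(1-s)}$$
along rays from $\partial B_c$ gives the second bound. Thus $|\nabla u|\le C\log(e/d)$, and a further integration along rays gives $|u|\le C$. ∎

## 5. The upper bound

For $z\in\Omega$ consider the Bregman divergence
$$E_z(q)=u(z)-u(q)-\nabla u(q)\cdot(z-q)=u(z)+f(q)-z\cdot\nabla u(q).$$
It is nonnegative and vanishes at $q=z$. By (7) and (H),
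$$LE_z=n+(z-q)\cdot\nabla V\le N.$$
Itô's formula and Fatou's lemma give
$$S_tE_z\le E_z+Nt,\qquad\text{and in particular}\qquad S_tf\le f+Nt.\tag{17}$$
So $f(X_t)$ and $\nabla u(X_t)$ are integrable. Fatou's lemma also gives $\liminf_{t\to0}S_tE_z\ge E_z$, so $S_tE_z\to E_z$ pointwise as $t\to0$. Taking differences in $z$, we get
$$S_t\nabla u\to\nabla u\quad\text{pointwise as }t\to0.\tag{18}$$

**Lemma 8.** *Fix $q\in\Omega$ and put $F(t)=f(e^{-t}q)$. For $0<s\le t\le1$,*
$$0\le F(s)-F(t)\le C\log(t/s),\qquad |S_tf(q)-F(t)|\le C.$$

*Proof.* We have $F'(t)=-\rho(e^{-t}q)$ and $d(e^{-t}q)\ge1-e^{-t}\ge t/2$. So Lemma 7 gives the first claim. By the definition of $f$,
$$u(q)-e^tu(e^{-t}q)=\int_0^te^sF(s)\,ds.\tag{19}$$

*Lower bound for $S_tf$.* With $z=e^{-t}q$ we have, as functions on $\Omega$,
$$0\le e^tE_z=E_q+(e^t-1)f+e^tu(z)-u(q).$$
Apply $S_t$ and evaluate at $q$. By (17), (19) and the monotonicity of $F$,
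$$(e^t-1)S_tf(q)\ge\int_0^te^sF(s)\,ds-Nt\ge(e^t-1)(F(t)-N).$$
Thus $G(t):=S_tf(q)-F(t)+N$ is nonnegative.

*Upper bound for $S_tf$.* We have $(L+1)u=n-f$. The function $u$ is bounded, and $\mathbb E_q\int_0^t|f(X_s)|\,ds<\infty$ by (17). So Dynkin's formula gives
$$e^tS_tu(q)-u(q)=\int_0^te^s\big(n-S_sf(q)\big)\,ds.$$
Since $Lp_i=-p_i$, we have $\mathbb E_qX_t=e^{-t}q$. Jensen's inequality then gives $S_tu(q)\ge u(e^{-t}q)$. Combining this with (19),
$$\int_0^te^sG(s)\,ds\le(n+N)(e^t-1)\le Ct.$$
As $G\ge0$, there is $s\in[t/2,t]$ with $G(s)\le C$. By (17) and the Markov property,
$$S_tf(q)\le S_sf(q)+N\le F(s)+C\le F(t)+C.\qquad∎$$

Fix $v\in\mathbb R^n$ and write $u_v=\partial_vu$. The next lemma is the key step.

**Lemma 9.** *For $0<t\le\frac14$, the function $h_t=S_tu_v-S_{3t}u_v$ satisfies*
$$|h_t(q)|\le Ct\,\|v\|_{q,t}\qquad(q\in\Omega).$$

*Proof.* Fix $q$, and for $z\in\Omega$ define
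$$\lambda(z)=S_tE_z(q)-S_{3t}E_z(q)+2Nt.$$
The terms $u(z)$ cancel. So $\lambda$ is an affine function of $z$, and $\lambda'(v)=-h_t(q)$. It has three further properties.

1. $\lambda\ge0$ on $P$, because $S_{3t}E_z=S_tS_{2t}E_z\le S_tE_z+2Nt$.
2. $\lambda(q)\le3Nt$, because $S_tE_q(q)\le Nt$ and $E_q\ge0$.
3. $\lambda(0)=S_tf(q)-S_{3t}f(q)+2Nt\le C$, by Lemma 8.

By the first property, $\lambda=\lambda(0)\ell$ for some $\ell\in\mathcal A$. Therefore
$$|\lambda'(v)|\le\big(\lambda(q)+t\lambda(0)\big)\|v\|_{q,t}\le Ct\,\|v\|_{q,t}.\qquad∎$$

**Lemma 10.** *For $0<t\le1$ and $p\in\Omega$, we have $\mathbb E_p\|v\|_{X_t,t}^2\le C\|v\|_{p,t}^2$.*

*Proof.* Keep $p$ and $t$ fixed. For $\ell\in\mathcal A$ put
$$Y_\ell(q)=\frac{\ell(q)-\ell(p)}{\sqrt{t(\ell(p)+t)}}.$$
This function is bounded on $\Omega$ and vanishes at $p$. Also $\ell\le(1+|Y_\ell|)(\ell(p)+t)$. By (4), (7) and (13),
$$|LY_\ell|\le C/t,\qquad \Gamma(Y_\ell)\le C(1+|Y_\ell|)/t.$$
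Hence $L(1+Y_\ell^4)\le\frac Ct(1+Y_\ell^4)$. Gronwall's inequality on $[0,t]$ gives $\mathbb E_pY_\ell(X_t)^4\le C$.

By (3) there are $\ell_1,\dots,\ell_n\in\mathcal A$ such that $Y_\ell^2\le\psi:=n\sum_iY_{\ell_i}^2$ for all $\ell\in\mathcal A$. Thus $\mathbb E_p\psi(X_t)^2\le C$. For every $\ell$ and $q$,
$$\ell(p)+t\le\ell(q)+t+\sqrt{t\psi(q)\,(\ell(p)+t)}.$$
By the arithmetic–geometric mean inequality,
$$\ell(p)+t\le2(\ell(q)+t)+t\psi(q)\le(2+\psi(q))(\ell(q)+t).$$
So $\|v\|_{q,t}\le(2+\psi(q))\|v\|_{p,t}$, and the lemma follows. ∎

### End of the proof of Theorem 1

Let $t_j=2^{-j}$. Since $S_th_t=S_{2t}u_v-S_{4t}u_v$, telescoping and (18) give
$$u_v=S_1u_v+\sum_{j\ge2}S_{t_j}h_{t_j}\tag{20}$$
pointwise on $\Omega$.

Each $h_t$ is bounded, because $t\|v\|_{q,t}\le\|v\|$. Lemmas 6, 9 and 10 give
$$\Gamma(S_th_t)(p)\le\frac Ct\,S_t(h_t^2)(p)\le Ct\,\|v\|_{p,t}^2 .$$
For the first term of (20), Lemma 8 and (15) give $S_{1/2}f\le C$, and hence $|S_{1/2}u_v|\le C|v|$. Applying Lemma 6 to $S_{1/2}u_v$ gives $\Gamma(S_1u_v)\le C|v|^2$.

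Since $\|v\|_{p,t}\le\|v\|/d(p)$, the series of gradients in (20) converges locally uniformly. So we may differentiate term by term. As $\Gamma(u_v)=D^2u(v,v)$, we obtain
$$\sqrt{D^2u(p)(v,v)}\le C|v|+C\sum_{j\ge2}\sqrt{t_j}\,\|v\|_{p,t_j}.$$
The norm $\|v\|_{p,t}$ is nonincreasing in $t$, and by (4) it is at least $c|v|$ for $t\le1$. Hence the right side is at most $C\int_0^1\|v\|_{p,t}\,t^{-1/2}dt$. This proves (2). ∎

## 6. Consequences and sharpness

**Proof of Corollary 2.**

(a) From the definitions, $\|v\|_{p,t}\le m_p(v)/\sqrt{d(p)+t}$. Now use (2) and
$$\int_0^1\frac{dt}{\sqrt{t(d+t)}}\le2+\log\frac1d.$$

(b) We have $\|v\|_{p,t}\le\min(\|v\|_{p,0},\|v\|/t)$. Since $\int_0^\infty\min(A,B/t)\,t^{-1/2}dt=4\sqrt{AB}$, estimate (2) gives
$$D^2u(p)(v,v)\le C\|v\|\,\|v\|_{p,0}\le C\|v\|^2/d(p).\tag{21}$$
The lower bound follows from (14) and (4).

(c) Let $p,q\in\Omega$ with $\|p-q\|\le\delta$. Integrate the bound $|\nabla u|\le C\log(e/d)$ from (15) along the polygonal path through $p$, $(1-\delta)p$, $(1-\delta)q$, $q$. Since $d\ge s$ on $(1-s)P$, this gives the stated modulus of continuity. It extends to $P$, because the closed convex function $u$ equals its radial limits on $\partial P$.

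If $p\pm v\in\Omega$, then $\|v\|_{p+sv,0}\le1/(1-|s|)$ for $|s|<1$. By (21),
$$u(p+v)+u(p-v)-2u(p)=\int_{-1}^1(1-|s|)\,D^2u(p+sv)(v,v)\,ds\le C\|v\|.$$
The case $p\pm v\in P$ follows by continuity.

(d) By (14), the function $s\mapsto u(sb)$ has second derivative at least $c/(2\delta)$ on $[1-2\delta,1)$. This gives the first inequality. By (14) and $|\nabla u(0)|\le C$, its first derivative is at least $c\log\frac1{1-s}-C$. This gives the second. ∎

**Proof of Corollary 3.** Every $\ell\in\mathcal A$ is a convex combination of $\ell_1,\dots,\ell_k$. Hence $\|v\|_{p,t}=\max_i|\ell_i'(v)|/(\ell_i(p)+t)$. Since $\int_0^\infty\frac{dt}{\sqrt t\,(a+t)}=\pi/\sqrt a$, estimate (2) yields
$$c\max_i\frac{|\ell_i'(v)|}{\sqrt{\ell_i(p)}}\le\sqrt{D^2u(p)(v,v)}\le C\sum_i\frac{|\ell_i'(v)|}{\sqrt{\ell_i(p)}}.$$
Squaring and applying Cauchy–Schwarz gives the matrix inequalities.

By [BB], a toric log Fano variety corresponds to a rational polytope $P$ with $0\in\Omega$, and its soliton is given by (1) with $g=e^{a\cdot p}$ for a suitable $a$. In action–angle coordinates on $\Omega\times T^n$, the soliton metric is
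$$u_{ij}\,dp_i\,dp_j+\tau^{ij}\,d\theta_i\,d\theta_j,$$
up to fixed normalizing factors. The Guillemin metric (see [BuGL] for singular varieties) has the same form, with $D^2u$ replaced by $\sum_i a_i\,\ell_i'\otimes\ell_i'/\ell_i$ for certain constants $a_i>0$. These two matrices are uniformly comparable, and hence so are their inverses. ∎

**Sharpness.** For $P=[-1,1]$ and constant $g$, we have $u''=\frac1{1+p}+\frac1{1-p}$. Letting $p\to1$ shows that the constant $c=1$ in the log-concave case cannot be increased.

Now let $P$ be the unit ball in $\mathbb R^n$, $n\ge2$, with constant $g$. By uniqueness, $u=U(|p|)$ is radial. For a unit vector $v\perp p$ we have $m_p(v)^2\le2$. On the other hand, near the boundary, (14) gives
$$D^2u(p)(v,v)=\frac{U'(|p|)}{|p|}\ge c\log\frac1{d(p)}.$$
So the upper bound in Corollary 2(a) fails if $\log^2$ is replaced by any power of the logarithm smaller than $1$.
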